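\documentclass{elsarticle}
\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
 \def\@oddfoot{\centerline{\thepage}}\let\@evenfoot\@oddfoot}
\makeatother

\usepackage{amsmath, amssymb, amsthm}

\def\CCC{\mathcal{C}}
\def\MMM{\mathcal{M}}
\def\bfb{\mathbf{b}}
\def\bfi{\mathbf{i}}
\def\bfp{\mathbf{p}}
\def\bfv{\mathbf{v}}
\def\bfx{\mathbf{x}}
\def\bfy{\mathbf{y}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{corollary}[theorem]{{\bf Corollary}}
\newtheorem{proposition}[theorem]{{\bf Proposition}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}

\begin{document}
\begin{frontmatter}

\title{Detecting Symmetries of Rational Curves\\ from an Invariant Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alc\'azar, Hermoso and Muntingh showed that the involutions of a rational plane or space curve, and all symmetries of a plane or Pythagorean-hodograph curve, can be read off from the real roots of univariate polynomials. We give a short elementary proof, which treats all symmetries at once and needs no general position assumption. Averaging over the parameters at which the tangent is isotropic yields a quadratic whose two complex roots are fixed or exchanged by every symmetry. As a result, two of the four coefficients of the underlying M\"obius transformation are linear functions of the other two.
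\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}
\noindent Knowing the symmetries of a curve helps to recognize it, to store it and to place it in a standard position. In geometric design the curve usually comes with a rational parametrization, and one would like to find its symmetries exactly from that description.

If the parametrization is proper, every symmetry acts on the parameter by a M\"obius transformation $\varphi(t)=(at+b)/(ct+d)$. The main theorem of Alc\'azar, Hermoso and Muntingh \cite[Theorem 7]{AHM14} reduces the search for symmetries to one unknown. All coefficients of $\varphi$ and of the symmetry are written as rational functions of that unknown, and the symmetries then correspond to the real roots of a greatest common divisor at which these functions are defined. The theorem covers involutions, plane rotations, and arbitrary symmetries of Pythagorean-hodograph curves. The difficulty is to find the rational functions. In \cite{AHM14} this takes a separate elimination for each of the three classes and a fourth for $d=0$, all using second derivatives at a point in general position. A related elimination for plane similarities appears in \cite{AHMsim}.

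The simplest earlier treatment that we know is the sequel \cite{AHM15}, which also settles the remaining symmetries of space curves. There the fundamental theorem of space curves identifies the symmetries with those bilinear factors of a bivariate polynomial, built from curvature and torsion, that pass a test on the speed. Two implicit differentiations and a resultant then lead to one unknown, separately for $d=0$ and $d\neq0$. Later methods for affine and projective equivalence use polynomial systems \cite{HJ18}, finite sets of distinguished parameters \cite{BLV20}, or higher differential invariants and bivariate factoring \cite{ACG24, GCSA21}.

Our proof replaces these eliminations by one observation: there is an explicit nonreal number $\omega$ that every $\varphi$ sends to $\omega$ or to $\bar\omega$. Either condition is a pair of real \emph{linear} equations in $a,b,c,d$, and so leaves one unknown up to scale. The parametrization is differentiated only once. Curvature, torsion, resultants and general position play no role, and neither the type of the symmetry nor the vanishing of $d$ calls for a separate argument.

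The tools are not new. The passage to M\"obius transformations and the final substitution follow \cite{AHM14}. Finite sets of parameters permuted by the symmetries are exploited in \cite{BLV20}. The number $\omega$ is the hyperbolic center of mass \cite{Galperin} of such a set, an average used by Elezi and Shaska \cite{ES17} to reduce binary forms. For trigonometric curves it is known that the symmetries act on the angle by $\theta\mapsto\pm\theta+\theta_0$ \cite{BLV21}. What appears to be new is the use of the isotropic tangents to equip every rational curve other than a line with such an angle, and the proof that results.

\section{Symmetries and the invariant quadratic}\label{sec:generalities}
\noindent Let $n\in\{2,3\}$, and let $\CCC\subset\RR^n$ be a curve other than a line or a circle, with a rational parametrization
\[
\bfx=\bfp/q:\RR\dashrightarrow\CCC,\qquad \bfp\in\RR[t]^n,\quad q\in\RR[t].
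\]
Here $q$ and the entries of $\bfp$ have no common factor, $m$ is their largest degree, and $\CCC$ is the Zariski closure of the image. As in \cite{AHM14}, the parametrization is \emph{proper}, meaning that it has a rational inverse. A \emph{symmetry} of $\CCC$ is an isometry $f(\bfy)=Q\bfy+\bfb$, $Q^TQ=I$, with $f(\CCC)=\CCC$. A \emph{M\"obius transformation} is a map
\[
\varphi(t)=\frac{at+b}{ct+d},\qquad a,b,c,d\in\RR,\quad \Delta:=ad-bc\neq0.
\]

We may assume that $\CCC$ spans $\RR^n$ affinely. Indeed, the symmetries of a space curve lying in a plane preserve that plane, and they are obtained by extending each symmetry of the plane curve to $\RR^3$ in the two possible ways.

We begin by proving the standard correspondence; compare \cite[Theorem 5]{AHM14}.

\begin{lemma}\label{lem:moebius}
An isometry $f$ is a symmetry of $\CCC$ if and only if
\begin{equation}\label{eq:fundam}
f\circ\bfx=\bfx\circ\varphi
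\end{equation}
for some M\"obius transformation $\varphi$. The assignment $f\mapsto\varphi$ is an isomorphism from the symmetry group of $\CCC$ onto a group $G$ of M\"obius transformations.
\end{lemma}

\begin{proof}
If $f$ is a symmetry, then $\varphi:=\bfx^{-1}\circ f\circ\bfx$ is a real rational function with a rational inverse, so it has degree one. Conversely, $\bfx\circ\varphi$ parametrizes $\CCC$ and $f\circ\bfx$ parametrizes $f(\CCC)$, so \eqref{eq:fundam} gives $f(\CCC)=\CCC$. Equation \eqref{eq:fundam} forces $\varphi=\bfx^{-1}\circ f\circ\bfx$, so $f\mapsto\varphi$ is a homomorphism. It is injective because $\CCC$ spans $\RR^n$.
\end{proof}

Write $\bfx'=r\bfv$, where $r\in\RR(t)$ and the entries of $\bfv\in\RR[t]^n$ have no common factor. Then $\bfv(\alpha)\neq0$ for all $\alpha\in\CC$. The parameters with an \emph{isotropic tangent} form the set
\[
Z:=\{\alpha\in\CC:\ v_1(\alpha)^2+\cdots+v_n(\alpha)^2=0\}.
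\]

\begin{lemma}\label{lem:isotropic}
The set $Z$ is finite, nonempty and disjoint from $\RR$, and every $\varphi\in G$ permutes it.
\end{lemma}

\begin{proof}
The polynomial $\bfv^T\bfv$ is positive on $\RR$. Its degree $2\max_i\deg v_i$ is positive, since $\CCC$ is not a line. This gives the first three claims.

Differentiating \eqref{eq:fundam} shows that the $2\times2$ minors of the matrix $[Q\bfv(t),\bfv(\varphi(t))]$ vanish identically. Let $\alpha\in Z$. Then $\varphi(\alpha)$ is finite because $\alpha$ is not real, and $Q\bfv(\alpha)\neq0$. Hence $\bfv(\varphi(\alpha))=\lambda Q\bfv(\alpha)$ for some $\lambda\in\CC$, and $Q^TQ=I$ gives $\varphi(\alpha)\in Z$. Being injective, $\varphi$ permutes $Z$.
\end{proof}

The \emph{invariant quadratic} of $\bfx$ is
\begin{equation}\label{eq:H}
H(t):=\sum_{\alpha\in Z}\frac{(t-\alpha)(t-\bar\alpha)}{|\im\alpha|}.
\end{equation}
It has real coefficients and is positive on $\RR$, so its roots $\omega,\bar\omega$ are not real. We put $\mu:=\omega+\bar\omega$ and $\nu:=\omega\bar\omega>0$.

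\begin{proposition}\label{prop:omega}
Every $\varphi\in G$ satisfies $\varphi(\omega)=\omega$ or $\varphi(\omega)=\bar\omega$.
\end{proposition}

\begin{proof}
For $\alpha\in Z$ and real $t$ with $ct+d\neq0$,
\[
|\varphi(t)-\varphi(\alpha)|^2=\frac{\Delta^2\,|t-\alpha|^2}{(ct+d)^2\,|c\alpha+d|^2},
\qquad
|\im\varphi(\alpha)|=\frac{|\Delta|\,|\im\alpha|}{|c\alpha+d|^2}.
\]
Divide the first identity by the second and sum over $Z$. By Lemma \ref{lem:isotropic},
\[
(ct+d)^2H\big(\varphi(t)\big)=|\Delta|\,H(t).
\]
Both sides are polynomials in $t$, so we may set $t=\omega$. Since $c\omega+d\neq0$, we get $H(\varphi(\omega))=0$.
\end{proof}

Let $\MMM_+$ and $\MMM_-$ be the sets of all M\"obius transformations sending $\omega$ to $\omega$ and to $\bar\omega$, respectively.

\begin{corollary}\label{cor:linear}
The group $G$ lies in the disjoint union $\MMM_+\cup\MMM_-$. Each of these two sets is parametrized bijectively by $(b:d)\in\PP^1(\RR)$, through
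\begin{equation}\label{eq:linear}
\MMM_+:\ \ a=d-\frac{\mu b}{\nu},\ \ c=-\frac{b}{\nu};
\qquad\quad
\MMM_-:\ \ a=-d,\ \ c=\frac{b-\mu d}{\nu}.
\end{equation}
\end{corollary}

\begin{proof}
The first claim is Proposition \ref{prop:omega}. Since $\omega^2=\mu\omega-\nu$ and $\bar\omega=\mu-\omega$, the conditions $\varphi(\omega)=\omega$ and $\varphi(\omega)=\bar\omega$ read
\[
a\omega+b=(c\mu+d)\omega-c\nu
\qquad\text{and}\qquad
a\omega+b=-d\omega+(c\nu+d\mu).
\]
Comparing coefficients in the real basis $1,\omega$ of $\CC$ gives \eqref{eq:linear}. Conversely, \eqref{eq:linear} gives $\Delta=\pm|b-d\omega|^2/\nu$, which is nonzero for all real $(b,d)\neq(0,0)$.
\end{proof}

\section{Determining the symmetries}\label{sec:determine}
\noindent With \eqref{eq:linear} in hand we can carry out the recipe of \cite{AHM14}: express $f$ in the remaining unknown, substitute into \eqref{eq:fundam}, and take the greatest common divisor of the coefficients. We keep the unknown in the homogeneous form $(b:d)$. Setting $d=1$ turns the binary forms below into univariate polynomials in $b=\varphi(0)$, and the case $d=0$ is the single point $(1:0)$.

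Fix a sign, let $a,c$ be given by \eqref{eq:linear}, and put
\[
\tilde\bfp(t):=(ct+d)^m\,\bfp\big(\varphi(t)\big),\qquad
\tilde q(t):=(ct+d)^m\,q\big(\varphi(t)\big).
\]
These are polynomials in $t$ whose coefficients are forms of degree $m$ in $b,d$, and $\bfx\circ\varphi=\tilde\bfp/\tilde q$. Choose $t_0,\ldots,t_n\in\RR$ for which the points $\bfx_i:=\bfx(t_i)$ are defined and affinely independent. The affine map $f(\bfy)=Q\bfy+\bfb$ sending each $\bfx_i$ to $\bfy_i:=\tilde\bfp(t_i)/\tilde q(t_i)$ has
\begin{equation}\label{eq:Q}
Q=[\bfy_1-\bfy_0,\ldots,\bfy_n-\bfy_0]\,[\bfx_1-\bfx_0,\ldots,\bfx_n-\bfx_0]^{-1},
\quad \bfb=\bfy_0-Q\bfx_0.
\end{equation}
These are rational functions of $(b:d)$ with common denominator $D:=\prod_i\tilde q(t_i)$. The form $D$ is nonzero: $\tilde q(t_i)$ is the homogenization of $q$ composed with the linear map $(b,d)\mapsto(at_i+b,ct_i+d)$, and this map is invertible because $\Delta\neq0$ for real $(b,d)\neq(0,0)$. We call a real point $(b:d)$ \emph{admissible} if $D(b,d)\neq0$, so that $Q$, $\bfb$ and $\varphi$ are all well defined there.

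After clearing denominators, \eqref{eq:fundam} and $Q^TQ=I$ become
\begin{equation}\label{eq:system}
(DQ\,\bfp+q\,D\bfb)\,\tilde q-Dq\,\tilde\bfp=0,
\qquad
(DQ)^T(DQ)-D^2I=0.
\end{equation}
The coefficients of the powers of $t$ in the entries of the left-hand sides are forms in $b,d$. Let $P_+$ or $P_-$, according to the sign, be their greatest common divisor.

\begin{theorem}\label{thm:main}
The forms $P_+$ and $P_-$ have the following properties.
\begin{itemize}
\item[(i)] Formula \eqref{eq:Q} gives a bijection from the disjoint union of the admissible real roots of $P_+$ and of $P_-$ onto the symmetries of $\CCC$. The identity comes from the root $(0:1)$ of $P_+$.
\item[(ii)] Neither form is identically zero.
\end{itemize}
In particular, once all factors $b$ are removed from $P_+$, a nontrivial symmetry of $\CCC$ exists if and only if $P_+$ or $P_-$ has a real root at which $Q$, $\bfb$ and $\varphi$ are well defined.
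\end{theorem}

This is Theorem 7 of \cite{AHM14} for all symmetries at once, with \eqref{eq:linear} and \eqref{eq:Q} in place of the rational functions derived there case by case. Two conventions that are tacit in \cite{AHM14} are explicit here: the root giving the identity is discarded, and $Q$ is required to be orthogonal. If the factors shared with $D$ are also removed, every real root is admissible. To retain only the involutions or only the plane rotations, append to \eqref{eq:system} the equations $f\circ f=\mathrm{id}$ or $\det Q=1$, multiplied by a power of $D$.

\subsection{Roots and symmetries}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The roots of a greatest common divisor of binary forms are their common roots. So an admissible point is a root of $P_\pm$ exactly when the map $f$ in \eqref{eq:Q} is an isometry satisfying \eqref{eq:fundam}. By Lemma \ref{lem:moebius}, such an $f$ is a symmetry. It determines $\varphi$, hence also the sign and the point $(b:d)$.

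Conversely, let $f$ be a symmetry. By Corollary \ref{cor:linear}, its transformation $\varphi$ is given by \eqref{eq:linear} for some sign and some $(b:d)$. At this point $\tilde\bfp$ and $\tilde q$ have no common zero, because $\Delta\neq0$ and the degree $m$ homogenizations of $\bfp$ and $q$ have none. Since $\tilde\bfp/\tilde q=f\circ\bfx$ has no pole at $t_i$, it follows that $\tilde q(t_i)\neq0$ and $\bfy_i=f(\bfx_i)$. Thus $(b:d)$ is admissible, \eqref{eq:Q} returns $f$, and \eqref{eq:system} holds. Finally, $\varphi(t)=t$ is the member $(0:1)$ of $\MMM_+$.
\end{proof}

\subsection{Finiteness}
\noindent Part (ii) amounts to the finiteness of the symmetry group, and it is the only place where we use that $n\leq3$ and that $\CCC$ is not a circle. The final count of points on a circle is a familiar one; see for instance \cite[Lemma 2.5]{PZ}.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
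Suppose that $P_\varepsilon=0$ for a sign $\varepsilon$. By (i), $G$ contains all but finitely many members of the infinite set $\MMM_\varepsilon$. Composition with any $\rho\in\MMM_+$ permutes $\MMM_\varepsilon$, so there is a $\varphi\in G$ with $\rho\circ\varphi\in G$. Hence $\MMM_+\subset G$.

In the coordinate $\zeta=(t-\omega)/(t-\bar\omega)$, the line $\PP^1(\RR)$ is the unit circle and $\MMM_+$ is its group of rotations. Take $\rho\in\MMM_+$ of odd order $N>2m$. Its symmetry $f$ also has order $N$. So $f$ preserves orientation and fixes the barycenter of any orbit, which makes it a rotation about a point or an axis.

Choose $s\in\RR$ whose orbit under $\rho$ avoids $\infty$ and the roots of $q$. The $N$ distinct parameters $\rho^j(s)$ are mapped by $\bfx$ to the points $f^j(\bfx(s))$, which lie on one circle. This circle is cut out by polynomials $F$ of degree at most two. Each $q^2F(\bfx)$ is a polynomial of degree at most $2m$ with $N$ roots, and is therefore zero. So $\CCC$ is that circle, a contradiction.
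\end{proof}

\section{Examples and computation}\label{sec:examples}
\noindent We compute the invariant quadratic for the two curves worked out in \cite[\S4]{AHM14}, in the parametrizations used there, and then comment on exact computation.

\subsection{An example: the deltoid}
\noindent With $u=t-1$, the deltoid has
\[
\bfx=\frac{(3-6u^2-u^4,\ 8u^3)}{(1+u^2)^2},\qquad
\bfx'=\frac{8u(u^2-3)}{(1+u^2)^3}\,(1,-u).
\]
Thus $Z=\{1\pm\bfi\}$ and $\mu=\nu=2$. For $d=1$, the family $\MMM_+$ has $a=1-b$ and $c=-b/2$, where \cite{AHM14} obtains two rational functions of degree four. The two nontrivial rotations occur in $\MMM_+$ at $b=3\pm\sqrt3$, as in \cite{AHM14}. The three reflections occur in $\MMM_-$ at $b=2$ and $b=-1\pm\sqrt3$.

\subsection{An example: the twisted cubic}
\noindent With $u=t+1$, let $\bfx=(u^{-1},u^{-2},u^{-3})$. Then $\bfv=(u^2,2u,3)$, and $\bfv^T\bfv=u^4+4u^2+9$ has the four roots $u=(\pm1\pm\sqrt5\,\bfi)/\sqrt2$. So $H$ is proportional to $u^2+3=t^2+2t+4$, giving $\mu=-2$ and $\nu=4$. By \eqref{eq:fundam}, every $\varphi\in G$ fixes the only pole $t=-1$. In $\MMM_+$ this leaves the identity. In $\MMM_-$ it leaves $(b:d)=(-2:1)$, that is, $\varphi(t)=-t-2$, which gives the half-turn about the second coordinate axis.

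\subsection{The field of coefficients}
\noindent Theorem \ref{thm:main}, like its counterpart in \cite{AHM14}, is a statement over $\RR$. If $\bfx$ has integer coefficients and the $t_i$ are rational, then $\mu,\nu$ are real algebraic numbers, exactly computable from \eqref{eq:H}, and $P_\pm$ have coefficients in $\mathbb{Q}(\mu,\nu)$. In both examples this field is $\mathbb{Q}$, but in general it is larger, and we make no claim about running times.

Although the theorem does not require it, the extension can be avoided by borrowing the invariants of \cite{AHM15}. The squared curvature and squared torsion are rational functions of $t$. They are not both constant, since $\CCC$ is not a line or a circle and a circular helix is not algebraic. Let $K$ be a nonconstant one, and shift $t$ so that $K(0)\notin\{\infty,K(\infty)\}$ and $K'(0)\neq0$. Every $\varphi\in G$ satisfies $K\circ\varphi=K$, so $\varphi(0)\neq\infty$ and we may take $d=1$. Differentiating twice at $t=0$ gives
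\[
\Delta=\frac{K'(0)}{K'(b)},\qquad
c=\frac{K''(b)\Delta^2-K''(0)}{2K'(0)},\qquad
a=\Delta+bc.
\]
These functions have rational coefficients and are defined at every symmetry. They can replace \eqref{eq:linear} in Section \ref{sec:determine}, provided one takes numerators in \eqref{eq:system} and admits only those $b$ at which, in addition, $a,c$ are defined and $\Delta\neq0$.

\section{Conclusion}\label{sec:conclusion}
\noindent The symmetries of a properly parametrized rational curve other than a line preserve the roots of the quadratic \eqref{eq:H}. They therefore act as rotations and reflections of the parameter circle, in a coordinate that is known before any symmetry has been found. This one fact accounts for the reduction to a single unknown in every case of the theorem of \cite{AHM14}, and also for the general symmetries of space curves treated in \cite{AHM15}.

\end{document}
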